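\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\di{\partial}
\newcommand\ep{\epsilon}
\newcommand\mpl{M_{\rm Pl}}
\newcommand\fp[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand\cA{{\cal A}}
\newcommand\cD{{\cal D}}
\newcommand\cL{{\cal L}}
\newcommand\cM{{\cal M}}
\newcommand\cQ{{\cal Q}}
\newcommand\cS{{\cal S}}

\begin{document}

\begin{center}
{\LARGE\bf All tree-level correlators of solid inflation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Solid inflation predicts a large three-point function with a quadrupolar squeezed limit. We extend this prediction to every tree-level correlation function of the curvature perturbation, at leading order in slow roll, for arbitrary elastic couplings, and without assuming that reheating is sudden. Horizon crossing is solved by a finite algebraic recursion, which shows that all the correlators are rational functions. The later history enters only through a local, non-linear map of the strain. We apply the solution in two ways. First, we obtain the complete three-point function, including its order-one terms and its super-horizon evolution to all orders in $\ep N_e$; no choice of couplings or of melting history makes it vanish. Second, we obtain the four-point function in the large-coupling regime, in closed form and for all momentum configurations.
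\end{abstract}

\section{Introduction}

For most inflationary models, going beyond the three-point function is a matter of patience. For solid inflation \cite{Gruzinov,ENW} there seem to be real obstacles. Here the universe is filled with an elastic medium, described by three scalars with $\langle\phi^I\rangle=x^I$. Its longitudinal and transverse phonons travel at different speeds, their action is non-local once the gravitational constraints are solved, and the curvature perturbation $\zeta$ keeps evolving outside the horizon until the medium melts.

Endlich, Nicolis and Wang \cite{ENW} found a three-point function with $f_{\rm NL}\sim(F_Y/F)/(\ep c_L^2)$ and a quadrupolar squeezed limit, later confirmed by a background-field argument \cite{EHNW}. Here $F$ is the Lagrangian of the solid, $F_Y$ is one of its derivatives, and $c_L$ is the longitudinal sound speed. Subsequent work has left three gaps.
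\begin{enumerate}
\item The result assumes $|F_Y|\gg\ep|F|$. Akhshik \cite{Akhshik} considered smaller couplings, which the data favor. Bordin, Creminelli, Mirbabayi and Nore\~na \cite{BCMN} showed that vertices with time derivatives and the non-linear definition of $\zeta$ then matter, and included them in the angular average of the squeezed limit. We know of no complete result for general triangles.
\item The result assumes sudden reheating, and treats the super-horizon evolution as linear. A non-linear term was found in \cite{Akhshik} at first order in $\ep N_e$, where $N_e$ is the number of $e$-folds after horizon exit. For general reheating, what is known are soft theorems \cite{BCMN,PJW}.
\item The four-point function has been obtained in the counter-collinear limit \cite{PJW}. As noted in \cite{Philcox}, a full calculation has been lacking.
\end{enumerate}

We close these gaps by solving for all tree-level $n$-point functions of $\zeta$ at once. Two facts make this possible. Near horizon crossing, the product of two phonon mode functions equals a second-order differential operator acting on a {\em single} mode function. All the time integrals, nested or not, then reduce to algebra. Outside the horizon, the equations have a long-wavelength limit that is uniform in $\ep$, in which the final strain of a volume element depends only on its own initial strain. The general solution consists of the recursion \eqref{recursion}, the map \eqref{Phi} and the change of coordinates \eqref{finalmetric}. The explicit three- and four-point functions are \eqref{bispectrum} and \eqref{trispectrum}.

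Two qualifications should be made at the outset. The first concerns scope. We work at tree level, with the lowest-derivative action, and at leading order in slow roll as defined in sect.~\ref{setup}. Reheating may be fast or slow, but it is described by the same three scalars, as in \cite{ENW}. The recursion determines the four-point function for all couplings, but we write it out only for large ones.

The second concerns what we borrow. The Euclidean continuation of the wavefunction is that of \cite{Maldacena}, and the use of Neumann conditions for late-time correlators is familiar from \cite{ST}. Generating tree diagrams from a classical solution goes back at least to \cite{BG}, and expressing cosmological correlators as differential operators acting on a seed is standard \cite{ABLP,HP}. The absence of low odd powers of time in the mode functions is known to exclude logarithms \cite{AAFK}, and Goodhew \cite{Goodhew} used it to prove rationality for a class of massless theories in even-dimensional de Sitter space. The same mechanism operates here. An anisotropic separate-universe treatment of the solid was suggested in \cite{ENW}, where it is credited to Zaldarriaga. The general framework can be found in \cite{SB,TU}, and homogeneous anisotropic solids were studied in \cite{BMPR}.

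The paper has two parts:
\begin{itemize}
\item sects.~\ref{setup}--\ref{outside} construct the general solution;
\item sects.~\ref{three} and \ref{four} work out the three- and four-point functions, and test them against known limits.
\end{itemize}
Three technical steps are carried out in the Appendix.

\section{The solid in terms of its strain}\label{setup}

The action is $\int\sqrt{-g}\,\big(\frac12\mpl^2R+F\big)$, where $F$ is a rotationally invariant function of $B^{IJ}=g^{\mu\nu}\di_\mu\phi^I\di_\nu\phi^J$. We denote the trace of a matrix by $[\,\cdot\,]$, and its symmetric traceless part by $(\,\cdot\,)^\circ$. It pays to separate compression from shear:
\be
b=\sqrt{\det B}\;,\qquad B=b^{2/3}e^{2\sigma}\;,\qquad[\sigma]=0\;.
\ee
The matrix $\sigma$ is the traceless logarithmic strain of elasticity theory. With no loss of generality,
\be\label{F}
F=-\rho(b)-b\rho_b\,w(\sigma;b)\;,\qquad w=c_T^2\,[\sigma^2]+\nu\,[\sigma^3]+\nu_4\,[\sigma^2]^2+\dots\;,
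\ee
where $\rho_b=d\rho/db>0$ and the coefficients may depend on $b$. A perfect fluid has $w=0$. On the FRW background,
\be
\sigma=0\;,\qquad b=a^{-3}\;,\qquad\rho=3\mpl^2H^2\;,\qquad b\rho_b=2\ep\mpl^2H^2\;.
\ee
In Appendix \ref{expansion} we check that $c_T$ is the transverse sound speed and that, in slow roll,
\be\label{dictionary}
c_L^2=\tfrac43c_T^2-1\;,\qquad\nu=2c_L^2-\frac49\frac{F_Y}{\ep F}\;.
\ee
Thus the regime $F_Y\sim F$ of \cite{ENW} is $|\nu|\sim1/\ep$.

We make two assumptions about the history of the medium.
\begin{itemize}
\item While the modes of interest leave the horizon, $\ep\ll1$, and $\ep$ and the coefficients in $w$ change by a fraction $O(\ep)$ per $e$-fold. The speeds are real, non-zero and subluminal, and the state is the Bunch--Davies vacuum.
\item Slow roll may continue for $N_e\sim1/\ep$ $e$-folds. The medium then turns into a perfect fluid, while the modes are far outside the horizon. The smooth functions $\rho(b)$ and $w(\sigma;b)$ describing this are arbitrary, except that $a^3H$ and $\ep a^3H$ should keep growing at least like a positive power of $a$. This holds for any exit in which $\ep$ rises to its radiation-era value.
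\end{itemize}
By {\em leading order in slow roll} we mean the limit $\ep\to0$ at fixed momenta, fixed $w$ and fixed $\ep N_e$. In particular we neglect the tilt.

This limit also captures $|\nu|\sim1/\ep$. At any $\ep$, a tree-level correlator is a polynomial in the cubic and higher couplings, and we are computing each of its coefficients at leading order. For $|\nu|\sim1/\ep$ one should keep only the top-degree terms, since slow-roll corrections to these compete with the next ones.

\section{Horizon crossing}\label{crossing}

\subsection{A Euclidean problem}

Over any fixed number of $e$-folds, $F={\rm const}-2\ep\mpl^2H^2(\ln b+w)+O(\ep^2)$. Apart from a cosmological constant, the entire matter action is of order $\ep$ relative to the Einstein--Hilbert term. Every internal gravitational line, including those of the lapse and shift, therefore costs a factor of $\ep$, and the solid moves on a fixed de Sitter background.

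Under a Weyl rescaling $\sigma$ is invariant, and $\ln b$ shifts by a field-independent amount. In conformal time the action is thus
\be
S=-C\int\frac{d\tau\,d^3x}{\tau^4}\,\cL\;,\qquad\cL=\ln b+w(\sigma)\;,\qquad C=\frac{2\ep\mpl^2}{H^2}\;,
\ee
with $B$ computed in flat space. This holds to all orders in the phonon field $\pi^I=\phi^I-x^I$.

The tree-level wavefunction is $e^{iS}$, evaluated on the solution that tends to $\bar\pi(\vec x)$ at $\tau\to0$ and decays along $\tau=iy$, $y\to\infty$. With a prime denoting $\di_y$, we have $B^{IJ}=\di_i\phi^I\di_i\phi^J+\pi'^I\pi'^J$, and
\be\label{Psi}
|\Psi[\bar\pi]|^2\propto\exp\Big(-2C\int d^3x\,\fp{\cL}\Big)\;,\qquad\fp{f}\equiv\text{finite part of }\int_{y_0\to0}^\infty\frac{dy}{y^4}\,f(y)\;.
\ee
We will see that the Taylor series of $\pi$ and of $\cL$ contain neither $y$ nor $y^3$. The divergences dropped in \eqref{Psi} are then real multiples of $y_0^{-3}$ and $y_0^{-1}$, which are phases of $\Psi$ at real conformal time. For the same reason, imposing the boundary value at $y_0$ rather than at $0$ does not change the finite part.

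\subsection{Multiplying mode functions}

A free phonon of frequency $\omega=c_Lk$ or $c_Tk$ obeys $(\Box+\omega^2)\pi=0$, where $\Box=-\di_y^2+\frac4y\di_y$. The decaying solution of frequency $E$ is
\be\label{K}
K_E=\big(1+Ey+\tfrac13E^2y^2\big)e^{-Ey}=1-\frac{(Ey)^2}6+\frac{(Ey)^4}{24}-\frac{(Ey)^5}{45}+\dots
\ee
Let $\mathsf d=-E^{-1}\di_E$. Differentiating,
\be
\mathsf dK_E=\tfrac13y^2(1+Ey)\,e^{-Ey}\;,\qquad\mathsf d^2K_E=\tfrac13y^4e^{-Ey}\;.
\ee
On the other hand, with $E=E_1+E_2$ and $u=E_1E_2$,
\be
K_{E_1}K_{E_2}=\big(1+Ey+\tfrac13(E^2+u)y^2+\tfrac13uEy^3+\tfrac19u^2y^4\big)e^{-Ey}\;.
\ee
Comparing the two lines gives the product rule
\be\label{fusion}
K_{E_1}K_{E_2}=\cD_uK_E\;,\qquad\cD_u\equiv1+u\,\mathsf d+\tfrac13u^2\,\mathsf d^2\;,
\ee
where the derivatives act at fixed $u$.

Let $\cA$ be the space of finite linear combinations of the functions $\mathsf d^mK_E$, with $m\ge0$ and $E>0$. Write $f_m$ for the coefficient of $y^m$ in $f$. By \eqref{K}, every $f\in\cA$ has $f_1=f_3=0$. The space $\cA$ is closed under all the operations of tree-level perturbation theory.
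\begin{itemize}
\item {\em Products.} This follows by differentiating \eqref{fusion} with respect to $E_1$ and $E_2$.
\item {\em Pairs of time derivatives.} We have $\Box K_E=-E^2K_E$, and
\be\label{pairs}
2f'g'=f\,\Box g+g\,\Box f-\Box(fg)\;,\qquad y^4\big(y^{-4}fg'\big)'=f'g'-f\,\Box g\;.
\ee
\item {\em Propagation.} Let $G_\omega f$ be the decaying solution of $(\Box+\omega^2)g=f$ with $g_5=0$. It is unique because $(K_\omega)_5\neq0$. By inspection,
\be\label{G}
G_\omega K_E=\frac{K_E-(E/\omega)^5K_\omega}{\omega^2-E^2}=-\frac{E^5}{E+\omega}\int_0^1dt\;\di_\Omega\big(\Omega^{-5}K_\Omega\big)\Big|_{\Omega=tE+(1-t)\omega}\;,
\ee
and $G_\omega$ commutes with $\mathsf d$. The second form shows that $E=\omega$ is a regular point.
\end{itemize}

Integrals are just as simple. Integration by parts gives
\be\label{Green}
\fp{g\,\Box f-f\,\Box g}=5(g_0f_5-f_0g_5)\;,
\ee
and hence
\be\label{integrals}
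\fp{K_E}=\frac{E^3}9\;,\qquad\fp{K_EK_{E'}}=\frac{\Lambda(E,E')}9\;,\qquad\Lambda(E,E')\equiv\frac{E^5-E'^5}{E^2-E'^2}\;.
\ee

\subsection{The recursion}

At tree level, the generating functional of the connected correlators of $\bar\pi$ is the stationary value of $\int d^3x\,\big(j\cdot\bar\pi-2C\fp{\cL}\big)$. The variation is over both the bulk field and its boundary value. Define $\cM=2\,\di\cL/\di B$, which equals the identity on the background. Varying in the bulk gives
\be\label{eom}
y^4\big(y^{-4}\cM\pi'\big)'+\di_i\big(\cM\,\di_i\phi\big)=0\;.
\ee
For each momentum and polarization this reads $(\Box+\omega^2)\pi={\cal N}[\pi]$, where ${\cal N}$ is the non-linear part of the left-hand side of \eqref{eom}. The matrix $\cM$ is a power series in $\di_i\pi^I$ and $\pi'^I\pi'^J$. By the closure properties above, ${\cal N}$ maps $\cA$-valued fields to $\cA$-valued fields, order by order.

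The boundary term in the variation of $\fp{\cL}$ is minus the coefficient of $y^4$ in $\delta\pi\cdot\cM\pi'$. Both $\delta\pi$ and $\cM$ are even through order $y^4$, and the first even term in $\pi'$ is $5\pi_5y^4$. The boundary condition is therefore
\be\label{bc}
10\,C\,\bar\cM\,\pi_5=-j\;,
\ee
where $\bar\cM=\cM|_{y=0}$ depends only on $\di\bar\pi$.

Now take $j$ to be a finite sum of plane waves, and let $\pi^{(n)}$ be the term of order $j^n$. The unique solution of \eqref{eom} and \eqref{bc} is, for each momentum and polarization,
\be\label{recursion}
\boxed{\;\pi^{(n)}=G_\omega\,{\cal N}^{(n)}+\frac9{2C\omega^5}\,\big(\bar\cM^{-1}j\big)^{(n)}K_\omega\;}
\ee
The right-hand side involves only lower orders. By induction $\pi^{(n)}\in\cA$, which justifies our treatment of the divergences in \eqref{Psi}.

The derivative of the generating functional with respect to $j$ is $\bar\pi$. The connected $(n+1)$-point function is thus the coefficient of $j_1\cdots j_n$ in $\pi^{(n)}$ at $y=0$, where $K_E=1$ and $\mathsf d^mK_E=0$ for $m>0$. No integral is left to do: one applies \eqref{fusion}, \eqref{pairs} and the first form of \eqref{G} finitely many times. Each step is rational in the momenta and frequencies. Moreover, by the second form of \eqref{G}, each step evaluates $K$ and its derivatives only at positive frequencies and with smooth coefficients. There are consequently no singularities at folded configurations.

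At first order we recover the phonon spectrum $9/(2C\omega^5)$ of \cite{ENW}. For $\theta=\vec\nabla\cdot\vec\pi$ this gives
\be\label{Ptheta}
P_\theta(k)=\frac{9\Delta_*}{k^3}\;,\qquad\Delta_*=\frac1{2Cc_L^5}=\frac{H^2}{4\ep c_L^5\mpl^2}\;.
\ee
Eqs.~\eqref{G} and \eqref{integrals} also imply $(G_\omega f)(0)=9\fp{K_\omega f}/\omega^5$. For vertices without time derivatives, the recursion is therefore equivalent to the following rules. An external leg is $K_\omega$ times its spectrum, a vertex is $-2C$ times the corresponding derivative of $\cL$, an internal line is $G_\omega/2C$, and the last vertex is integrated with $\fp{\cdots}$.

\section{From horizon exit to the hot Big Bang}\label{outside}

\subsection{Separate anisotropic universes}

A few $e$-folds after horizon exit, the volume element labeled by $\phi$ carries the strain
\be\label{sigmastar}
\sigma_*(\phi)=\tfrac12\big(\ln JJ^T\big)^\circ\;,\qquad J^I{}_i=\delta^I_i+\di_i\bar\pi^I\;.
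\ee
Gravity can no longer be ignored, because effects of order $\ep$ accumulate over $1/\ep$ $e$-folds, and because $\ep$ eventually becomes large. In Appendix \ref{gradient} we show that from this point on each volume element evolves as a homogeneous universe. The corrections are of order $(k/aH)^2$, {\em uniformly in $\ep$}. The regime of validity therefore overlaps with that of the previous section.

In the coordinates $\phi^I$ the local metric is $a^2e^{-2\sigma}$, with $a=b^{-1/3}$. Initially $\dot\sigma=0$ at leading order. The stress is diagonal in the eigenbasis of $\sigma$, so the metric stays diagonal in that basis. The Bianchi I equations are
\be\label{bianchi}
\ddot\sigma+3H\dot\sigma+\frac{b\rho_b}{\mpl^2}\Big(\frac{\di w}{\di\sigma}\Big)^{\!\circ}=0\;,\qquad3\mpl^2H^2=\rho+b\rho_b\,w+\tfrac12\mpl^2[\dot\sigma^2]\;.
\ee
Once the medium is a fluid, $\dot\sigma\propto a^{-3}$ and the strain tends to a constant $\sigma_f$.

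Different volume elements start with different values of $b$. This shifts the duration of slow roll by a fixed number of $e$-folds, which changes $\sigma_f$ only at order $\ep$. Hence $\sigma_f$ is a function of $\sigma_*$ alone. This function commutes with rotations, and by the Cayley--Hamilton theorem it has the expansion
\be\label{Phi}
\boxed{\;\sigma_f=\Phi(\sigma_*)=T\Big(\sigma_*+\kappa\,(\sigma_*^2)^\circ+\kappa_3\,[\sigma_*^2]\,\sigma_*+\dots\Big)\;}
\ee
We assume $T\neq0$, since otherwise there is no scalar spectrum at linear order.

The coefficients follow from ordinary differential equations. With $N=\ln a$ and ${\cal O}=\di_N^2+(3-\ep)\di_N+4\ep c_T^2$, the first two are the late-time values of the solutions of
\be
{\cal O}\,T=0\;,\qquad{\cal O}\,(T\kappa)=-6\ep\nu\,T^2\;,
\ee
starting at rest from $T=1$, $\kappa=0$. The first equation is the known linear one \cite{ENW,PJW}.

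If reheating is sudden, only the slow-roll stage contributes. There \eqref{bianchi} reduces to $\di_N\sigma=-\frac23\ep\,(\di w/\di\sigma)^\circ$. Using $\big(\sigma(\sigma^2)^\circ\big)^\circ=\frac16[\sigma^2]\sigma$, we find
\be\label{slowroll}
T=e^{-\frac43\int\ep c_T^2dN}\;,\qquad\kappa=-2\int\ep\nu\,T\,dN\;,\qquad\kappa_3=\frac{\kappa^2}6-\frac83\int\ep\nu_4T^2dN\;.
\ee
For constant $\nu/c_T^2$ the second of these becomes
\be\label{kappa}
\kappa=-\frac{3\nu}{2c_T^2}\,(1-T)\;.
\ee
So if the linear evolution is an order-one effect, $\kappa$ is as large as $\nu$.

\subsection{Reading off $\zeta$}

In the fluid, slices of uniform $b$ have uniform density. On such a slice, $\zeta$ is defined by finding coordinates $\phi=x+\chi(x)$ in which
\be\label{finalmetric}
\big(e^{-2\sigma_f}\big)_{IJ}\,d\phi^Id\phi^J=e^{2\zeta}\,(e^\gamma)_{ij}\,dx^idx^j\;,\qquad\di_i\gamma_{ij}=\gamma_{ii}=0\;.
\ee
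This is the usual non-linear curvature perturbation \cite{Maldacena}, and it is now constant in time. Taking determinants,
\be\label{zeta}
\zeta=\tfrac13\ln\det(1+\di\chi)\;.
\ee
At order $n$, the remaining equations state that $(\di\chi^{(n)})^\circ-\frac12\gamma^{(n)}$ is a known traceless tensor. At non-zero momentum, its helicity-$0$ and $\pm1$ parts fix $\chi^{(n)}$, and its helicity-$\pm2$ parts fix $\gamma^{(n)}$. Thus $\zeta$ is a power series in $\bar\pi$ with rational kernels. When $\Phi$ is the identity, the solution is just $\chi=\bar\pi$, $\gamma=0$.

At tree level the Heisenberg operators obey the classical equations. We can therefore substitute this series into a correlator and use the correlators of $\bar\pi$ from sect.~\ref{crossing}. At first order $\zeta=T\theta/3$, so that
\be
P_\zeta(k)=\Delta/k^3\;,\qquad\Delta=T^2\Delta_*\;.
\ee
We have arrived at our general result.

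\begin{quote}
\em At leading order in slow roll, the connected tree-level $n$-point function of $\zeta$ follows from \eqref{recursion}, \eqref{Phi} and \eqref{finalmetric} in finitely many algebraic steps. It is $\Delta^{n-1}$ times a rational function of the momenta and of the moduli of their partial sums, regular as long as no proper partial sum vanishes. It depends on the Lagrangian at horizon crossing through the terms of $w$ up to order $n$, and on the whole later history through the terms of $\Phi$ up to order $n-1$.
\end{quote}

For example, the later history enters the three-point function through two numbers, $T$ and $\kappa$, and the four-point function through one more.

\section{The three-point function}\label{three}

Let $S_{ij}=\di_{(i}\pi_{j)}$ and $s=S^\circ$. For longitudinal phonons the cubic Lagrangian is (Appendix \ref{expansion})
\be\label{L3}
\cL_3=\alpha\,[s^3]-\tfrac19c_L^2\,\theta^3+(c_T^2-1)\,\pi'\!\cdot s\,\pi'-\tfrac13\theta\,\pi'^2\;,\qquad\alpha=\nu+1-\tfrac73c_T^2\;.
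\ee
A longitudinal mode has $\vec\pi=-i\hat k\,\theta/k$ and $s=q\,\theta$, with $q=\hat k\hat k^T-\frac13$. Define $\mu_{ij}=\hat k_i\cdot\hat k_j$ and $\cQ=[q_1q_2q_3]$. For a triangle $1-\sum\mu_{ij}^2+2\mu_{12}\mu_{23}\mu_{31}=0$, and so
\be\label{angles}
\mu_{12}^2+\mu_{23}^2+\mu_{31}^2=6\cQ+\tfrac53\;,\qquad\mu_{12}\mu_{23}\mu_{31}=3\cQ+\tfrac13\;.
\ee

We need two integrals. Let $k_t$, $e_2$, $e_3$ be the elementary symmetric polynomials in $k_1,k_2,k_3$. Multiplying out,
\be
K_{k_1}K_{k_2}K_{k_3}=\Big(1+e_2\,\mathsf d+\frac{e_2^2+k_te_3}3\,\mathsf d^2\Big)K_{k_t}+\Big(\frac{e_2e_3}9y^5+\frac{e_3^2}{27}y^6\Big)e^{-k_ty}\;.
\ee
Eq.~\eqref{integrals} then gives
\be\label{I}
I(k_1,k_2,k_3)\equiv\fp{K_{k_1}K_{k_2}K_{k_3}}=\frac19\Big(k_t^3-3k_te_2+e_3+\frac{e_2^2}{k_t}+\frac{e_2e_3}{k_t^2}+\frac{2e_3^2}{3k_t^3}\Big)\;,
\ee
and from \eqref{pairs} and \eqref{Green},
\be
\fp{K'_{k_1}K'_{k_2}K_{k_3}}=k_1k_2\mu_{12}\,I+\tfrac1{18}\big(k_1^5+k_2^5-k_3^5\big)\;.
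\ee

A prime on a correlator will mean that $(2\pi)^3\delta^3(\sum\vec k)$ has been removed. From \eqref{Psi}, $\langle\theta\theta\theta\rangle'=-2C\,V\prod_iP_\theta(k_i)$, where $V$ is the third derivative of $\int\fp{\cL_3}$:
\be
\frac V{c_L^5}=\Big(\frac{6\alpha}{c_L^2}\cQ-\frac23\Big)I-\sum_{\rm cyc}\frac2{k_1k_2}\Big((c_T^2-1)\mu_{13}\mu_{23}-\tfrac13c_T^2\mu_{12}\Big)\fp{K'_{k_1}K'_{k_2}K_{k_3}}\;.
\ee
Write
\be
\langle\zeta_1\zeta_2\zeta_3\rangle'=\frac{\Delta^2}{k_1^3k_2^3k_3^3}\,\cS\;.
\ee
The vertex contributes $-27V/(Tc_L^5)$ to $\cS$. To this we add the contribution of the quadratic terms in $\zeta$, computed in Appendix \ref{second}. Collecting the terms proportional to $I$ with the help of \eqref{angles}, we obtain
\be\label{bispectrum}
\boxed{\begin{aligned}
\cS={}&-\frac{27}T\Big(A\,\cQ+\tfrac23(1-c_L^2)\Big)I\\
&+\frac1T\sum_{\rm cyc}\Big(3(c_T^2-1)\mu_{13}\mu_{23}-c_T^2\mu_{12}\Big)\frac{k_1^5+k_2^5-k_3^5}{k_1k_2}\\
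&+\sum_{\rm cyc}k_3^3\Big(\frac{9\kappa}T\cQ-3\mu_{12}^2-\frac92\,\frac{1-T}T\,R_{12}\Big)
\end{aligned}}
\ee
where
\begin{align}
A&=\frac{6\nu-\frac92}{c_L^2}-3-\frac{21}2c_L^2\;,\\
R_{12}&=\mu_{12}\bigg(\frac23\Big(\frac{k_1}{k_2}+\frac{k_2}{k_1}+\mu_{12}\Big)-\frac{k_1k_2}{k_3^2}\big(1-\mu_{12}^2\big)\bigg)\;.\label{R}
\end{align}

\subsection{Size and shape}

For equilateral triangles of unit side, $\cQ=-11/72$, $I=353/729$ and $R_{12}=-1/8$. In the normalization of \cite{ENW}, $f_{\rm NL}=\frac5{18}\cS(1,1,1)$, so
\be\label{fNL}
f_{\rm NL}=\frac5{18T}\bigg(\frac{3883}{324}\,\frac{\nu-\frac34}{c_L^2}-\frac{299}{24}-\frac{85}9c_L^2-\frac{33}8\kappa\bigg)-\frac{35}{32}\;.
\ee

Next let $k_3\to0$, with $k_1\simeq k_2\simeq k$ and $\mu=\mu_{13}$. In units of $k^3$, the first two lines of \eqref{bispectrum} tend to
\be
\frac2T+\frac1T\Big(8+\frac94c_L^2-\frac{5(\nu-\frac34)}{c_L^2}\Big)(3\mu^2-1)\;.
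\ee
In the third line the $1/k_3$ terms of $R_{13}$ and $R_{23}$ cancel, leaving $k_2^3R_{13}+k_1^3R_{23}\to\frac23k^3(5\mu^2-1)$. That line tends to
\be
-\frac2T+\Big(3+\frac{2\kappa-5}T\Big)(3\mu^2-1)\;.
\ee
The sum is a pure quadrupole:
\begin{align}
\langle\zeta_1\zeta_2\zeta_3\rangle'&\to A_{\rm sq}\,(3\mu^2-1)\,P_\zeta(k)P_\zeta(k_3)\;,\nonumber\\
A_{\rm sq}&=3+\frac1T\Big(2\kappa+3+\frac94c_L^2-\frac{5(\nu-\frac34)}{c_L^2}\Big)\;.\label{squeezed}
\end{align}
The cancellation of the monopole, for all $c_L$, $\nu$, $T$ and $\kappa$, is the angle-averaged consistency relation of \cite{BCMN}. We did not impose it, and it tests the vertices and the change of coordinates against each other.

One can tune $\nu$ so that $A_{\rm sq}=0$. For $T=1$ and $\kappa=0$, this still leaves $f_{\rm NL}\simeq-0.56-1.13\,c_L^2$. In fact, {\em no choice of parameters removes the three-point function}. If the rational function $\cS$ vanished on all triangles, it would vanish for all complex $k_i$. Only its first line can be singular at $k_t=0$, where $I$ has a triple pole. By \eqref{angles} and Heron's formula,
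\be
\cQ=\frac29-\frac{k_1^2+k_2^2+k_3^2}{24\,e_3^2}\;k_t\prod_i(k_t-2k_i)\;,
\ee
so $\cQ-\frac29$ has only a simple zero there. Canceling the triple pole would require both $A=0$ and $c_L=1$, whereas $c_T\le1$ implies $c_L^2\le\frac13$.

\subsection{Comparison with earlier results}

The functions $Q$ and $U$ of \cite{ENW} are $\frac89e_3\cQ$ and $54I/e_3$. Keeping only the $F_Y$ term of $\nu$ and setting $\kappa=0$, we get
\be
\cS=\frac3{2T}\frac{F_Y}{\ep c_L^2F}\,QU\;,\qquad f_{\rm NL}=-\frac{19415}{13122}\,\frac1T\frac{F_Y}{\ep c_L^2F}\;,
\ee
which is their result. However, \eqref{kappa} shows that one cannot keep $T\neq1$ and drop $\kappa$. Even for $F_Y\sim F$ and sudden reheating, with constant couplings one has to replace
\be
U\;\to\;U+\frac92\,\frac{c_L^2}{c_T^2}\,(1-T)\,\frac{k_1^3+k_2^3+k_3^3}{k_1k_2k_3}\;.
\ee
This raises the squeezed amplitude by a fraction $\frac35(1-T)c_L^2/c_T^2$, which can approach $20\%$.

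At first order in $\ep N_e$, a term of this shape appears in \cite{Akhshik}, but without the factor $c_L^2$. We can check our coefficient independently. In the full quadratic action of \cite{ENW}, the longitudinal kinetic term is proportional to $a^3/(1+k^2/3\ep a^2H^2)$. By conservation of the Wronskian, the odd part of the late-time mode function is proportional to $\int d\tau\,\tau^2(3\ep+k^2\tau^2)$. The term $-\frac1{45}(\omega y)^5$ in \eqref{K} is thus accompanied by $+\frac19\ep c_L^2(\omega y)^3$. This produces a logarithm, which adds $\frac19\ep c_L^2N_e\sum k_i^3$ to $I$. For large $\nu$ the change in $\cS$ is $-18\ep N_e\nu\,\cQ\sum k_i^3$, in agreement with \eqref{slowroll} and \eqref{bispectrum}.

Finally, the solids with $F=F([B])$ have $c_L^2=\frac13$ and $\nu=\frac23$. With sudden reheating, \eqref{squeezed} gives $A_{\rm sq}=5+3/T$. For $T=1$ the angular dependence is $8(3\mu^2-1)$, in place of the $5(6\mu^2-1)$ that follows from \cite{Akhshik}. The difference consists of $-3$ from the time-derivative vertex and $-6\mu^2$ from the logarithm in \eqref{zeta}. These are the two effects whose angular averages were included in \cite{BCMN}.

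\section{The four-point function}\label{four}

Assign weight one to $\nu$ and $\kappa$, and weight two to $\nu_4$ and $\kappa_3$. The four-point function is a polynomial of weight at most two in these parameters. We now compute all the terms of weight two. For $|\nu|\gg1$, and in particular for $F_Y\sim F$, the others are suppressed by $1/\nu$.

At this order the interactions are $\nu[s^3]+\nu_4[s^2]^2$, and the change of coordinates \eqref{finalmetric} can be treated linearly. Hence
\be\label{Theta}
\zeta_{\vec k}=\frac T3\Big(\theta+\tfrac32\kappa\,[q\,s^2]+\tfrac32\kappa_3\,[s^2]\,[q\,s]\Big)_{\vec k}\;,
\ee
where $q$ refers to the direction of $\vec k$.

Consider the channel $(12|34)$, with $\vec p=\vec k_1+\vec k_2$. Both in the cubic vertex and in the $\kappa$ term, the pair $(12)$ couples to a third phonon through $[q_1q_2s]$. Up to a phase this equals $p\,\vec m_{12}\cdot\vec\pi$, where
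\be
\vec m_{12}=(q_1q_2)^\circ\,\hat p\;,\qquad\vec m_{34}=(q_3q_4)^\circ\,\hat p\;.
\ee
The polarization sums for longitudinal and transverse exchange are therefore
\be
\Pi_L=(\hat p\cdot\vec m_{12})(\hat p\cdot\vec m_{34})\;,\qquad\Pi_T=\vec m_{12}\cdot\vec m_{34}-\Pi_L\;.
\ee

We measure frequencies in units of $c_L$, so that the exchanged phonon has $\omega=p$ or $\omega=c_Tp/c_L$. Let $E=k_1+k_2$ and $E'=k_3+k_4$. Let $\cD_{12}$ be the operator in \eqref{fusion},
\be
\cD_{12}=1-\Big(\frac{k_1k_2}E+\frac{k_1^2k_2^2}{3E^3}\Big)\di_E+\frac{k_1^2k_2^2}{3E^2}\,\di_E^2\;,
\ee
and let $\cD_{34}$ be its analog acting on $E'$. From \eqref{G} and \eqref{integrals},
\be\label{seed}
9\fp{K_{E'}G_\omega K_E}=\frac{\Lambda(E,\omega)\Lambda(E',\omega)}{\omega^5}-g\;,
\ee
where
\be
g=\frac{\Lambda(E,E')-\Lambda(\omega,E')}{E^2-\omega^2}=E+E'+\omega-\frac{(EE'+E\omega+E'\omega)^2}{(E+E')(E+\omega)(E'+\omega)}\;.
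\ee
The product rule now gives the nested time integral:
\be\label{exchange}
\fp{K_{k_3}K_{k_4}\,G_\omega(K_{k_1}K_{k_2})}=\frac9{\omega^5}\,I(k_1,k_2,\omega)\,I(k_3,k_4,\omega)-\frac19\cD_{12}\cD_{34}\,g\;.
\ee

Leaving aside the overall $(T/3)^4$, there are four contributions in this channel.
\begin{itemize}
\item {\em Factorized exchange.} The pair $(12)$ attaches to the internal phonon either through the cubic vertex or through the $\kappa$ term of one of its two legs. The total amplitude is
\[
-12C\nu c_L^3\,P_\theta(k_1)P_\theta(k_2)\,I(k_1,k_2,\omega)+3\kappa\big(P_\theta(k_1)+P_\theta(k_2)\big)=\frac{27\Delta_*}{k_1^3k_2^3}\,\Gamma_{12}(\omega)\;,
\]
with
\be
\Gamma_{12}(\omega)=\kappa\,(k_1^3+k_2^3)-\frac{18\nu}{c_L^2}\,I(k_1,k_2,\omega)\;.
\ee
Two such amplitudes are joined by $9\Delta_*p^2\,\Pi_{L,T}/\omega^5$. This accounts for the first term in \eqref{exchange}, and for all the $\nu\kappa$ and $\kappa^2$ contractions.
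\item {\em Non-factorized exchange.} The second term in \eqref{exchange} gives
\[
-8C\nu^2c_L\,p^2\,\Pi_{L,T}\,\cD_{12}\cD_{34}\,g\;\textstyle\prod_iP_\theta(k_i)\;.
\]
\item {\em Quartic vertex.} This gives
\[
-\tfrac{16}9C\nu_4c_L^3\,[q_1q_2][q_3q_4]\,\cD_{12}\cD_{34}\Lambda(E,E')\;\textstyle\prod_iP_\theta(k_i)\;.
\]
\item {\em Cubic term of \eqref{Theta}.} This gives $3\kappa_3[q_1q_2][q_3q_4]$ times the sum of the four products of three spectra.
\end{itemize}
Using \eqref{Ptheta} and $[q_1q_2]=\mu_{12}^2-\frac13$, and summing over the three channels, we find
\be\label{trispectrum}
\boxed{\begin{aligned}
\langle\zeta_1\zeta_2\zeta_3\zeta_4\rangle'_c={}&\frac{81\,\Delta^3}{T^2\,k_1^3k_2^3k_3^3k_4^3}\sum_{\rm channels}\bigg\{p^2\,\Pi_L\,W(p)+p^2\,\Pi_T\,W\Big(\frac{c_T}{c_L}p\Big)\\
&+\big(\mu_{12}^2-\tfrac13\big)\big(\mu_{34}^2-\tfrac13\big)\Big(\frac{\kappa_3}3\sum_ik_i^3-\frac{8\nu_4}{9c_L^2}\,\cD_{12}\cD_{34}\Lambda(E,E')\Big)\bigg\}
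\end{aligned}}
\ee
where
\be
W(\omega)=\frac{\Gamma_{12}(\omega)\,\Gamma_{34}(\omega)}{\omega^5}-\frac{4\nu^2}{c_L^4}\,\cD_{12}\cD_{34}\,g\;.
\ee

Suppose that $F_Y\sim F$, that the higher derivatives of $F$ are no larger, and that reheating is sudden. Then $\nu_4\ll\nu^2$ and $\kappa_3=\kappa^2/6$, and the four-point function contains no parameter beyond those of the three-point function. For instance, take four momenta of length $k$ pointing to the vertices of a regular tetrahedron, and $\ep N_e\ll1$. Then $p^2=\frac43k^2$, $\Pi_L=(4/27)^2$, $\Pi_T=0$, $I(k,k,p)\simeq0.568\,k^3$ and $\cD_{12}\cD_{34}\,g\simeq2.53\,k$, so that
\be
\langle\zeta^4\rangle'_c\simeq290\,\frac{\nu^2}{c_L^4}\frac{\Delta^3}{k^9}\simeq26\,f_{\rm NL}^2\,\frac{\Delta^3}{k^9}\;.
\ee

Two limits provide checks. The first is $p\to0$. Then $\vec m_{12}\to\frac13q_1\hat p$ and $\Gamma_{12}\to TA_{\rm sq}k_1^3$, where we keep the weight-one part of $A_{\rm sq}$. With $\mu_i=\hat k_i\cdot\hat p$,
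\be
\frac{\langle\zeta_1\zeta_2\zeta_3\zeta_4\rangle'_c}{P_\zeta(k_1)P_\zeta(k_3)P_\zeta(p)}\to A_{\rm sq}^2\bigg((3\mu_1^2-1)(3\mu_3^2-1)+9\,\frac{c_L^5}{c_T^5}\,\mu_1\mu_3\,(\mu_{13}-\mu_1\mu_3)\bigg)\;.
\ee
The first term is the product of two squeezed limits \eqref{squeezed}. The second is the exchange of a soft vector, weighted by the vector-to-scalar ratio of \cite{ENW}. This is the structure expected from \cite{PJW}; the exchange of a soft graviton is of higher order in $\ep$.

The second limit probes the non-factorized term. If $k_2$ and $k_4$ are soft, they act as a uniform strain. This turns the squared frequency of the hard phonon into a $3\times3$ matrix $\Omega^2$, and its spectrum into $\frac9{2C}(\Omega^2)^{-5/2}$. At second order in matrix perturbation theory, an intermediate state of frequency $\omega$ contributes with the second divided difference $f[E^2,E^2,\omega^2]$ of $f(z)=z^{-5/2}$. Now $\Lambda(E,E')=-E^5E'^5f[E^2,E'^2]$, so that \eqref{seed} can be written as
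\be
9\fp{K_{E'}G_\omega K_E}=E^5E'^5\,f[E^2,E'^2,\omega^2]\;.
\ee
In the soft limit $\cD_{12},\cD_{34}\to1$ and $E'\to E$, and the factor $E^5E'^5$ cancels against the external spectra. The exchange diagram thus reproduces the strained spectrum, including the mixing between longitudinal and transverse phonons.

\section{Summary and outlook}

At tree level and at leading order in slow roll, solid inflation can be solved for any number of external legs. Horizon crossing reduces to the algebraic recursion \eqref{recursion}, and everything afterwards to the local map \eqref{Phi}.

The consequences for observations are the following.
{\em (i)} The three-point function is \eqref{bispectrum} for any melting history in the class of sect.~\ref{setup}. Its squeezed limit is always a quadrupole, and it never vanishes identically.
{\em (ii)} Non-linear evolution outside the horizon changes its shape at the same order at which linear evolution changes its amplitude.
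{\em (iii)} For large couplings the four-point function is \eqref{trispectrum}. It retains an imprint of the transverse phonons and of their speed, although these play no role in the scalar two- and three-point functions.

We have not addressed loops, slow-roll corrections, or additional light fields at reheating. One extension looks straightforward: sect.~\ref{crossing} used isotropy only in the quadratic action, so it applies to any crystal whose anisotropy starts at cubic order. It would also be worthwhile to test \eqref{bispectrum} and \eqref{trispectrum} jointly against CMB data, since they depend on largely the same few parameters.

\appendix
\section*{Appendix}

\section{Expanding the Lagrangian}\label{expansion}

The invariants used in \cite{ENW} are $X=[B]$, $Y=[B^2]/X^2$ and $Z=[B^3]/X^3$. Through cubic order in $\sigma$,
\be
X=b^{2/3}\big(3+2[\sigma^2]+\tfrac43[\sigma^3]\big)\;,\quad Y=\tfrac13+\tfrac49[\sigma^2]+\tfrac89[\sigma^3]\;,\quad Z=\tfrac19+\tfrac49[\sigma^2]+\tfrac{32}{27}[\sigma^3]\;.
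\ee
Since $b\rho_b=-\frac23XF_X$ and $XF_X=\ep F$, comparison with \eqref{F} gives
\be
c_T^2=1+\frac23\frac{F_Y+F_Z}{XF_X}\;,\qquad\nu=\frac83c_T^2-2-\frac49\frac{F_Y}{\ep F}\;.
\ee

For the phonon expansion, write $B=J(1+vv^T)J^T$, with $J=1+\di\pi$ and $v=J^{-1}\pi'$. Then $\ln b=\ln\det J+\frac12\ln(1+v^2)$. Up to spatial total derivatives, the quadratic Lagrangian is
\be
\cL_2=\tfrac12\Big(\pi'^2+c_T^2(\di_i\pi_j)^2+\big(\tfrac13c_T^2-1\big)\theta^2\Big)\;,
\ee
which completes the derivation of \eqref{dictionary}.

For longitudinal fields $J=1+S$. The cubic part of $\ln b$ is $\frac13[S^3]-\pi'\!\cdot S\pi'$, and $\sigma=\big(S-\frac12S^2+\frac12\pi'\pi'^T\big)^\circ$ through second order. Therefore
\be\label{L3raw}
\cL_3=\tfrac13[S^3]-c_T^2[sS^2]+\nu[s^3]+c_T^2\,\pi'\!\cdot s\,\pi'-\pi'\!\cdot S\pi'\;.
\ee
We have $[S^3]=[s^3]+\theta[s^2]+\frac19\theta^3$ and $[sS^2]=[s^3]+\frac23\theta[s^2]$. Moreover
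\be
6\det S=2[s^3]-\theta[s^2]+\tfrac29\theta^3
\ee
is a total derivative. Using it to eliminate $\theta[s^2]$ turns \eqref{L3raw} into \eqref{L3}.

\section{The long-wavelength limit}\label{gradient}

In the spatially flat gauge, the solutions of the constraints contain the ratio $k^2/\ep a^2H^2$. One might worry that the gradient expansion is not uniform in $\ep$. The way to avoid this issue is to use only evolution equations.

Let $\varepsilon_k=k/aH$, where $k$ is the largest momentum involved. Choose a time $t_*$, a fixed number of $e$-folds after horizon exit, at which $\varepsilon_k\ll1$. As $\ep\to0$, sect.~\ref{crossing} provides the data on that slice: a flat metric, extrinsic curvature ${\cal K}^i{}_j=H\delta^i_j$, the strain \eqref{sigmastar} up to $O(\varepsilon_k^2)$, and a velocity $a\dot\phi=O(\varepsilon_k)$. Vacuum gravitons are smaller than the phonon strain by $\sqrt\ep$.

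Evolve these data in Gaussian normal coordinates, $ds^2=-dt^2+h_{ij}dx^idx^j$. With ${\cal K}^i{}_j=\frac12h^{il}\dot h_{lj}$ and $F_{IJ}=\di F/\di B^{IJ}$, the equations are
\begin{align}
\dot{\cal K}^i{}_j+{\cal K}\,{\cal K}^i{}_j&=-{}^{(3)}\!R^i{}_j+\mpl^{-2}\big(T^i{}_j-\tfrac12\delta^i_j\,T^\mu{}_\mu\big)\;,\label{Kdot}\\
\di_t\big(\sqrt h\,F_{IJ}\dot\phi^J\big)&=\di_i\big(\sqrt h\,h^{ij}F_{IJ}\,\di_j\phi^J\big)\;.\label{phidot}
\end{align}
The constraints hold on the initial slice and are preserved by the evolution, so they need not be solved.

The matrix $F_{IJ}$ is of order $\ep\mpl^2H^2a^2$, and it multiplies both sides of \eqref{phidot}. Integrating that equation gives
\be
a\dot\phi=O\bigg(\frac k{aH}\cdot\frac1{\ep a^3H}\int\ep a^3H\,dN\bigg)=O(\varepsilon_k)\;,
\ee
where we used the growth of $\ep a^3H$. The contribution of the initial velocity obeys the same bound. No inverse power of $\ep$ is left over.

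It follows that the velocity affects $B^{IJ}$ and $T^i{}_j$ only at relative order $\varepsilon_k^2$, and that $\di_i\phi^I$ changes by $O(\varepsilon_k^2)$ per $e$-fold. The curvature term in \eqref{Kdot} is $O(\varepsilon_k^2H^2)$. Without these terms, \eqref{Kdot} is at each point the equation of a homogeneous solid, which is \eqref{bianchi}.

The neglected terms shift $\sigma$ by $O\big(\int\varepsilon_k^2\,dN\big)$. At fixed order in the perturbations and fixed $\ep N_e$, the subsequent evolution amplifies this shift by at most a bounded factor. The integral is dominated by its lower end, because the modes are far outside the horizon at reheating. We can thus send $\ep\to0$ first and $t_*\to\infty$ afterwards, and the error vanishes.

\section{The curvature perturbation at second order}\label{second}

Only terms quadratic in the longitudinal field contribute to the tree-level three-point function. For such a field, the strain \eqref{sigmastar} as a function of $\phi=x+\pi$ is
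\be
\sigma_*=s+\Sigma+\dots\;,\qquad\Sigma=-\vec\pi\cdot\vec\nabla s-\tfrac12(S^2)^\circ\;.
\ee
At first order, \eqref{finalmetric} gives $\chi=T\pi$ and $\gamma=0$. At second order it requires the strain of the map $x+\chi$, minus $\frac12\gamma$, to equal $\Phi(\sigma_*)$:
\be
(\di\chi^{(2)})^\circ+T^2\Sigma-\tfrac12\gamma^{(2)}=T\Sigma+T\kappa\,(s^2)^\circ\;.
\ee
Contracting with $\frac32\hat k_i\hat k_j$ removes $\gamma$ and isolates $\vec\nabla\cdot\vec\chi^{(2)}$. Then \eqref{zeta} gives
\be
\zeta=\frac T3\theta-\frac{T^2}6[S^2]+\frac T2\,\hat k_i\hat k_j\big((1-T)\Sigma+\kappa\,(s^2)^\circ\big)_{ij}\;.
\ee

For two modes with $\vec k_1+\vec k_2=-\vec k_3$, the symmetrized kernels multiplying $\theta_1\theta_2$ are
\be
[S^2]\to\mu_{12}^2\;,\qquad\hat k_i\hat k_j(s^2)^\circ_{ij}\to\cQ\;,\qquad\hat k_i\hat k_j\Sigma_{ij}\to-\tfrac12R_{12}\;,
\ee
with
\be
R_{12}=\mu_{12}\Big(\frac{k_2}{k_1}\big(\mu_{23}^2-\tfrac13\big)+\frac{k_1}{k_2}\big(\mu_{13}^2-\tfrac13\big)+\mu_{13}\mu_{23}-\tfrac13\mu_{12}\Big)\;.
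\ee
Set $r=(1-\mu_{12}^2)/k_3^2$. The triangle relations $\mu_{23}^2=1-k_1^2r$, $\mu_{13}^2=1-k_2^2r$ and $\mu_{13}\mu_{23}=\mu_{12}+k_1k_2r$ reduce this expression to \eqref{R}. Substituting $\theta_i=3\zeta_i/T$ and counting the two contractions, the contribution to the three-point function is
\be
\sum_{\rm cyc}P_\zeta(k_1)P_\zeta(k_2)\Big(\frac{9\kappa}T\cQ-3\mu_{12}^2-\frac92\,\frac{1-T}T\,R_{12}\Big)\;,
\ee
which is the last line of \eqref{bispectrum}.

\end{document}
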